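# Optimal Determinization of Nominal Automata with Name Deallocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-deterministic deallocation automata (NDA) read data words in which names are explicitly allocated and deallocated. Prucker, Milius and Schröder showed that NDA accepting closed languages can be determinized under local freshness semantics. We give a determinization of all NDA and prove matching lower bounds. For NDA with $n$ orbits and degree $k$, the worst-case number of orbits after determinization is $2^{(1+o(1))\,n\,k!\binom{k}{\lfloor k/2\rfloor}}$ as $n,k\to\infty$, and the worst-case degree is exactly $2k-1$. If the initial state stores no names and $n>k\ge2$, these values become $2^{(n-k+O(1))\,k!}$ and $k$. We also prove that inclusion under local freshness is ExpSpace-complete, even for deterministic automata. The same reduction settles the complexity of inclusion for bar automata and of the equational theory of nominal Kleene algebra.

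## 1 Introduction

Register automata [7] and nominal automata [2] process words over an infinite alphabet of *names*, of which they can store boundedly many. They cannot be determinized in general, because the runs on a single input may together store unboundedly many names.

Explicit deallocation changes this. Prucker, Milius and Schröder [13] introduced *non-deterministic deallocation automata* (NDA), whose input letters may allocate or deallocate a name. Renaming bound names and erasing these annotations yields a data language, the *local freshness semantics*. They showed that this language is also the data language of a *deterministic* deallocation automaton (DDA).

Their theorem comes without a size bound. Moreover, although it is worded for all NDA, it is proved under the standing assumption that the language is closed [13, Section 8]. We remove this assumption and determine the cost of determinization.

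Consider an NDA with $n$ orbits of states and degree $k$, whose initial state stores $c\le k$ names. Orbits correspond to control locations, and the degree to the number of registers. Put
$$M_c=\binom{c}{\lfloor c/2\rfloor},\qquad r=n-k+c .$$
Our contributions are the following.

1. *A determinization of every NDA* (Section 4). It has degree at most $k+\max(c-1,0)$ and, for $r,k\ge1$, at most $2^{\lambda_c(r+3)\,k!\,M_c}$ orbits. Here $\lambda_0=1$, $\lambda_c<2$ for all $c$, and $\lambda_c\to1$ as $c\to\infty$.

2. *Matching lower bounds* (Section 5). The degree bound is exact for all $k$ and $c$. For $k\ge3$ and $r\ge38$, the optimal number of orbits is $2^{\Theta(r\,k!\,M_c)}$, with absolute implied constants. The exponent is $(1+o(1))\,r\,k!\,M_c$ when $r\to\infty$ and either $c=0$ or $c\to\infty$.

3. *ExpSpace-completeness* of inclusion and equivalence under local freshness, already for DDA (Section 6).

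The automata built in [13] have degree at most $k+1$. By item 2, that construction therefore cannot cover all NDA with $c\ge3$.

**Related work.** NDA extend the regular non-deterministic nominal automata (RNNA) of Schröder, Kozen, Milius and Wißmann [14], and the *threads* used below are the name-dropping states of that paper. The idea of letting the input announce the last use of each name is taken from the disciplined words of [13]. A related idea underlies the canonical session automata of Bollig et al. [3]. The construction in [13] takes subsets of a finite automaton with up to $n\,k!\,e^{(2+o(1))\sqrt k}$ states. Ours works directly on threads and treats the initially stored names separately.

Our description of $\alpha$-equivalence is in the style of de Bruijn indices; compare the treatment of bar strings in [5]. To count states we use Lubell's random chains [11] and the Kleitman–Winston method [8], much as Balogh, Treglown and Wagner [1] count antichains in the Boolean lattice.

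Exponential-space algorithms are known for nominal Kleene algebra [9], for RNNA and bar automata [14], and for NDA [13]. The best earlier lower bound known to us is the PSpace-hardness inherited from finite automata. Our reduction follows the classical scheme of describing all incorrect encodings of a tiling.

## 2 Preliminaries

**Nominal sets.** We use standard notions from [12]. The countably infinite set of names is $\mathbb A$, and $\operatorname{supp}(x)$ is the least support of $x$. A name outside $\operatorname{supp}(x)$ is *fresh* for $x$. For $a\ne b$, abstractions satisfy $\langle a\rangle x=\langle b\rangle y$ iff $b$ is fresh for $x$ and $y=(a\,b)\cdot x$.

**Words with deallocation.** The following definitions are equivalent to those of [13]. The alphabet $\hat{\mathbb A}$ has four *types* of letters for each name $a$:
$$a,\qquad ⟦a,\qquad a⟧,\qquad ⟦a⟧ .$$
The left bracket is a *binder* and the right bracket a *marker*. Letters $a$ are *free*, and letters $⟦a$ are *allocating*. The map $\mathsf{db}\colon\hat{\mathbb A}^*\to\mathbb A^*$ erases all brackets.

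The set $\mathsf{LO}(w)$ consists of the names whose first occurrence in $w$ has no binder. A word is *right-non-shadowing* if, after each marked occurrence of a name, the next occurrence of that name, if any, has a binder. On such words, $\equiv_\alpha$ is the least equivalence that is preserved by prefixing letters (within this class of words) and satisfies
$$⟦a\,w\equiv_\alpha ⟦b\,w'\ \text{ if }\langle a\rangle w=\langle b\rangle w',\qquad ⟦a⟧w\equiv_\alpha ⟦b⟧w\ \text{ if }a,b\notin\mathsf{LO}(w).$$

**Deallocation automata.** An *NDA* $A=(Q,\Delta,i,F)$ has an orbit-finite nominal set $Q$ of states, an equivariant transition relation $\Delta\subseteq Q\times\hat{\mathbb A}\times Q$, an initial state $i$, and an equivariant set $F$ of final states. It satisfies three conditions, in which $a$ is the name of the letter $\gamma$.

- *Left $\alpha$-invariance.* If $q\xrightarrow{\gamma}q'$, the letter $\gamma$ has a binder, and $b$ is fresh for $q'$, then $q\xrightarrow{(a\,b)\cdot\gamma}(a\,b)\cdot q'$.
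- *Name erasure.* If $q\xrightarrow{\gamma}q'$ and $\gamma$ has a marker, then $a$ is fresh for $q'$.
- *Finite branching.* Each state has finitely many outgoing transitions without binder. Its transitions $q\xrightarrow{\gamma}q'$ with binder yield finitely many abstractions $\langle a\rangle q'$.

A *DDA* has at most one transition for each state and letter. An *RNNA* has no transitions with markers. The *degree* of an orbit is the size of the support of its elements, and the degree of $A$ is the largest degree of an orbit. We call $A$ *closed* if $\operatorname{supp}(i)=\emptyset$.

Let $L_0(q)$ be the set of words labelling a run from $q$ to a final state, and put
$$L_\alpha(q)=\{[w]_\alpha\mid w\in L_0(q)\},\qquad L_D(q)=\mathsf{db}[L_0(q)],$$
$$\mathcal D(q)=\{\mathsf{db}(w)\mid [w]_\alpha\in L_\alpha(q)\}.$$
These depend equivariantly on $q$. For $q=i$ we write $L_0(A)$, and so on. The language $\mathcal D(A)$ is the *local freshness semantics* of $A$.

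**Lemma 2.1** (Supports; cf. [13, 14]). *Let $q\xrightarrow{\gamma}q'$, where $\gamma$ has name $a$. If $\gamma$ has no binder, then $\operatorname{supp}(q')\cup\{a\}\subseteq\operatorname{supp}(q)$. Otherwise $\operatorname{supp}(q')\setminus\{a\}\subseteq\operatorname{supp}(q)$. Every $w\in L_0(q)$ is right-non-shadowing and satisfies $\mathsf{LO}(w)\subseteq\operatorname{supp}(q)$.*

*Proof.* The finite sets in the branching condition depend equivariantly on $q$, so $\operatorname{supp}(q)$ supports each of their elements. The last claim follows by induction on $w$, using name erasure. ∎

## 3 Patterns and Local Freshness

We first describe $\alpha$-equivalence without reference to renaming. Consider a position of a word that carries the name $a$ and no binder. Its *antecedent* is the last earlier position carrying $a$, or the name $a$ itself if there is no such position. The *pattern* of a word records the types of its letters and all antecedents.

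The pattern determines $\mathsf{LO}(w)$. It also determines whether $w$ is right-non-shadowing, since this means that no antecedent position is marked.

**Lemma 3.1.** *Right-non-shadowing words are $\alpha$-equivalent iff they have the same pattern.*

*Proof sketch.* The defining rules preserve patterns. Conversely, renaming all binders to new names, from right to left, yields a word that depends only on the pattern. Appendix A gives the details. ∎

We use the following immediate consequences without further mention.

- If $\pi$ fixes $\mathsf{LO}(w)$ pointwise, then $\pi\cdot w\equiv_\alpha w$.
- The words $\gamma w$ and $\gamma w'$ have the same pattern iff $w$ and $w'$ do.
- Deleting markers from a right-non-shadowing word $w$ does not change $\{\mathsf{db}(w')\mid w'\equiv_\alpha w\}$.

**Lemma 3.2** (Fresh prefixes). *Let $[uw]_\alpha\in L_\alpha(q)$. Suppose that each binder in $u$ carries a name that is fresh for $q$ and does not occur earlier in $u$. Then some run on $u$ leads from $q$ to a state $q'$ with $[w]_\alpha\in L_\alpha(q')$.*

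*Proof.* By Lemma 2.1 and induction, it suffices to treat a single letter $u=\gamma$, with name $a$. Choose $q\xrightarrow{\gamma'}p$ and $w'\in L_0(p)$ such that $\gamma'w'\equiv_\alpha\gamma w$. If $\gamma'=\gamma$, take $q'=p$.

Otherwise both letters have a binder, and $\gamma'$ has a name $b\neq a$. By Lemma 2.1, $a$ is fresh for $p$, so $q\xrightarrow{\gamma}q':=(a\,b)\cdot p$. The state $q'$ accepts $w''=(a\,b)\cdot w'$. Since $a,b\notin\mathsf{LO}(\gamma'w')$, we have $\gamma w''\equiv_\alpha\gamma'w'\equiv_\alpha\gamma w$, and hence $w''\equiv_\alpha w$. ∎

**Lemma 3.3.** *If $A$ and $B$ are NDA with $L_D(B)=\mathcal D(A)$, then $\mathcal D(B)=\mathcal D(A)$.*

The proof is in Appendix A.

**Definition 3.4.** A *determinization* of an NDA $A$ is a DDA $B$ with $\mathcal D(B)=\mathcal D(A)$.

By Lemma 3.3, this is implied by the requirement $L_D(B)=\mathcal D(A)$ of [13]. Our construction meets that stronger requirement, while our lower bounds apply to all determinizations. The results therefore hold under both conventions.

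## 4 Determinization of Arbitrary NDA

Fix an NDA $A=(Q,\Delta,i,F)$ of degree at most $k$. Put $C=\operatorname{supp}(i)$ and $c=|C|$.

**Definition 4.1** (Threads). For $q\in Q$ and $Y\subseteq\operatorname{supp}(q)$, the *thread* $q|_Y$ is the pair
$$\bigl(Y,\ \{\pi\cdot q\mid \pi\text{ fixes }Y\text{ pointwise}\}\bigr).$$
It has support $Y$, and it is *final* if $q\in F$. The threads below $q|_Y$ are the threads $q|_Z$ with $Z\subseteq Y$. This defines a partial order $\le$, independently of the representative $q$. A thread $t$ has

- a *free $a$-step* to $q'|_Y$ if $q|_{Y\cup\{a\}}\le t$ for some transition $q\xrightarrow{\gamma}q'$ with $\gamma\in\{a,\ a⟧\}$;
- a *bound $a$-step* to $q'|_Y$ if $q|_{Y\setminus\{a\}}\le t$ for some transition $q\xrightarrow{\gamma}q'$ with $\gamma\in\{⟦a,\ ⟦a⟧\}$.

Steps are equivariant, and they have two further properties.

**(S1)** A step remains a step if its target is replaced by a smaller thread. The same transition is a witness.

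**(S2)** If $t$ has a bound $a$-step to $t'$ and $b$ is fresh for $t'$, then $t$ has a bound $b$-step to $(a\,b)\cdot t'$. To see this, apply $(a\,b)$ to the witnessing transition; this leaves $q|_{Y\setminus\{a\}}$ unchanged.

**Lemma 4.2.** *A data word $a_1\cdots a_\ell$ lies in $\mathcal D(A)$ iff there are threads $t_0,\dots,t_\ell$ such that $t_0\le i|_C$, each $t_{j-1}$ has an $a_j$-step to $t_j$, and $t_\ell$ is final. In this case the threads can be chosen such that*
$$\operatorname{supp}(t_\ell)=\emptyset,\qquad \operatorname{supp}(t_{j-1})\setminus\{a_j\}=\operatorname{supp}(t_j)\setminus\{a_j\}\quad(1\le j\le\ell).\tag{1}$$

*Proof.* Put
$$\mathcal L(q|_Y)=\{w\mid [w]_\alpha\in L_\alpha(q),\ \mathsf{LO}(w)\subseteq Y\}.$$
This set is independent of the representative $q$ and monotone in the thread.

Suppose that $q\xrightarrow{\gamma}q'$ witnesses a step from $t$ to $q'|_Y$, and let $w\in\mathcal L(q'|_Y)$. Then $[\gamma w]_\alpha\in L_\alpha(q)$. Moreover, $\mathsf{LO}(\gamma w)$ is contained in $Y\cup\{a\}$ for a free $a$-step and in $Y\setminus\{a\}$ for a bound one. Hence $\gamma w\in\mathcal L(t)$. Backward induction from $\epsilon\in\mathcal L(t_\ell)$ proves the "if" direction.

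Conversely, let $\gamma w\in\mathcal L(t)$, where $t=q|_Z$ and $Z=\mathsf{LO}(\gamma w)$. Choose $\gamma'w'\in L_0(q)$ equivalent to $\gamma w$. If $\gamma'\ne\gamma$, then both letters have binders and their names lie outside $Z$. Swapping these two names in $q$ and in the accepting run changes neither $t$ nor $[\gamma'w']_\alpha$. So we may assume $\gamma'=\gamma$, and then $w'\equiv_\alpha w$.

If the run begins with $q\xrightarrow{\gamma}q'$, then $t$ has a step to $t'=q'|_{\mathsf{LO}(w)}$, and $w\in\mathcal L(t')$. Now start with a word $w_0$ witnessing $a_1\cdots a_\ell\in\mathcal D(A)$ and with $t_0=i|_{\mathsf{LO}(w_0)}$, and iterate. The supports obtained are the sets $\mathsf{LO}$ of the suffixes of $w_0$, so they satisfy (1). ∎

The deterministic automaton keeps two sets of names. The set $X$ holds names that the input has promised to use again, and every thread must store all of them. The set $K$ holds the initial names, about which no promise has been made.

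**Construction 4.3.** The states of $A_{\det}$ are the triples $(K,X,P)$ such that

- $K$ and $X$ are disjoint sets of names with $|K|\in\{0,c\}$ and $|X|\le k$, and $K=\emptyset$ if $|X|=k$;
- $P$ is a non-empty down-set of the poset $T(K,X)$ of threads $t$ with $X\subseteq\operatorname{supp}(t)\subseteq K\cup X$.

The initial state is $(C,\emptyset,\{t\mid t\le i|_C\})$. A state is final if $X=\emptyset$ and $P$ contains a final thread.

The successor $(K',X',P')$ under a letter $\gamma$ is defined as follows. The set $X'$ is given by the table. We put $K'=\emptyset$ if $|X'|=k$, and $K'=K$ otherwise.

| $\gamma$ | $X'$ | condition | permitted steps |
|---|---|---|---|
| $a$ | $X$ | $a\in K\cup X$ | free and bound |
| $a⟧$ | $X\setminus\{a\}$ | $a\in X$ | free and bound |
| $⟦a$ | $X\cup\{a\}$ | $a\notin K'\cup X$ | bound |
| $⟦a⟧$ | $X$ | $a\notin K'\cup X$ | bound |

The set $P'$ consists of the threads in $T(K',X')$ reached from $P$ by a permitted $a$-step. The transition exists iff the condition holds and $P'\neq\emptyset$.

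**Lemma 4.4.** *$A_{\det}$ is a DDA of degree at most $k+\max(c-1,0)$.*

*Proof.* Each $T(K,X)$ is finite, so the state set is orbit-finite. The state $(K,X,P)$ has support $K\cup X$, which gives the degree bound. Successors are states: $P'$ is a down-set by (S1), and $P'\ne\emptyset$ forces $|X'|\le k$. Equivariance, determinism and name erasure are immediate.

Suppose that a letter with a binder and name $a$ leads to $(K',X',P')$, and let $b\notin K'\cup X$ differ from $a$. The corresponding letter with name $b$ satisfies the condition in the table. By (S2), applied in both directions, it leads to $(a\,b)\cdot(K',X',P')$. This proves left $\alpha$-invariance. It also shows that each of the two types of letters with binder contributes at most one abstraction. Letters without binder have their names in $K\cup X$, so branching is finite. ∎

**Lemma 4.5.** $L_D(A_{\det})=\mathcal D(A)$.

*Proof.* If $A_{\det}$ accepts $w$, trace a final thread back through the run. Lemma 4.2 then gives $\mathsf{db}(w)\in\mathcal D(A)$.

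Conversely, let $a_1\cdots a_\ell\in\mathcal D(A)$, and choose threads as in Lemma 4.2 satisfying (1). We build a run through states $(K_j,X_j,P_j)$ with $t_j\in P_j$, so that $X_j=\operatorname{supp}(t_j)\setminus K_j$. The initial state serves for $j=0$.

For $j\ge1$, put $X_j=\operatorname{supp}(t_j)\setminus K_{j-1}$. If $a_j\in K_{j-1}$, use the free letter $a_j$. Otherwise, give $a_j$ a binder iff $a_j\notin X_{j-1}$, and a marker iff $a_j\notin X_j$. The condition in the table holds, and by (1) the table produces $X_j$.

If the letter has a binder, then $a_j$ is fresh for $t_{j-1}$, so the step to $t_j$ is bound. Thus the step is always permitted. Also $t_j\in T(K_j,X_j)$, because $|X_j|=k$ implies $\operatorname{supp}(t_j)=X_j$. Hence $t_j\in P_j$. The last state is final by (1). ∎

It remains to count down-sets. Let $\Pi_{c,p}$ be the poset of partial injections from a $c$-element set to a $p$-element set, ordered by extension.

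**Lemma 4.6.** *There are constants $1\le\lambda_c<2$, with $\lambda_0=1$ and $\lambda_c\to1$ as $c\to\infty$, such that $\Pi_{c,p}$ has at most $2^{\lambda_c\,p!\,M_c}$ down-sets for every $p\ge0$.*

*Proof sketch.* The poset has width at most $p!\,M_c$ and at most $e\,p!\,M_c$ elements, which gives $\lambda_c\le\log_2(1+e)$. For large $c$, a short list of elements determines a down-set outside a set of size $(1+o(1))\,p!\,M_c$. The full proof is in Appendix A. ∎

**Theorem 4.7** (Determinization). *Let $A$ be an NDA whose orbits have degrees $d_1,\dots,d_n\le k$ and whose initial state has a support of size $c$. Then $A_{\det}$ is a DDA with*
$$L_D(A_{\det})=\mathcal D(A_{\det})=\mathcal D(A).$$
*Its degree is at most $k+\max(c-1,0)$, and its number of orbits is at most*
$$2(k+1)\cdot 2^{\lambda_cM_c\,(d_1!+\dots+d_n!)} .$$

*Proof.* By Lemmas 3.3, 4.4 and 4.5, only the count remains. There are at most $2(k+1)$ orbits of pairs $(K,X)$. Fix such a pair and an orbit of $A$ of degree $d$, with representative $q$. The orbit contributes to $T(K,X)$ only if $p=d-|X|\ge0$.

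Consider the injections $g\colon Y\to\operatorname{supp}(q)$ with $X\subseteq Y\subseteq K\cup X$. Grouped by their restrictions to $X$, they form $d!/p!$ disjoint copies of $\Pi_{|K|,p}$. Map $g$ to $(\pi\cdot q)|_Y$, where $\pi$ is any permutation extending $g^{-1}$. This map is well defined, monotone, and onto the threads in $T(K,X)$ that come from the orbit.

Taking preimages therefore maps down-sets injectively to down-sets. By Lemma 4.6, there are at most $2^{\lambda_cM_c\,d!}$ choices for the part of $P$ in this orbit; for $K=\emptyset$ there are at most $2^{d!}$. Multiply over all orbits. ∎

## 5 Optimality

A determinization may annotate a data word in any way it likes, and can use the annotation to guess a run. To obtain lower bounds, we therefore need data words whose annotation is forced.

Let $A$ be an NDA, let $C=\operatorname{supp}(i)$ have size $c$, and let $x_1,\dots,x_m$ be distinct names outside $C$. Write
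$$X=\{x_1,\dots,x_m\},\qquad \bar x=x_1\cdots x_m,\qquad \beta=⟦x_1\cdots⟦x_m .$$
A *split* of a data word $z$ arises by replacing, in some suffix, all occurrences of one name by a name not occurring in $z$.

**Lemma 5.1** (Forced annotations). *Let $U\subseteq X^*$, and let $V,W\subseteq\mathbb A^*$ be equivariant sets such that $UV\subseteq W$ and $W$ is closed under splits. Assume that*
$$z\in W\text{ and }\bar xz\in\mathcal D(A)\quad\text{imply}\quad z\in(X\cup C)^*.\tag{2}$$
*For $u\in U$, let $R(u)$ be the set of those $v\in V$ that contain every name of $X$ and satisfy $\bar xuv\in\mathcal D(A)$. Let $B$ be a determinization of $A$.*

1. *The degree of $B$ is at least the number of names occurring in any one set $R(u)$.*
2. *If there are $N$ distinct non-empty sets $R(u)$, then $B$ has at least $N/(m+c)!$ orbits.*

*Proof.* After applying a permutation that fixes $C$, we may assume that the names in $X$ are fresh for the initial state of $B$. Let $v\in R(u)$, and choose $w$ with $[w]_\alpha\in L_\alpha(B)$ and $\mathsf{db}(w)=\bar xuv$. The first $m$ letters of $w$ have binders, by Lemma 2.1.

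No later letter has a binder. Otherwise, write $w=w_1w_2$, where $|w_1|\ge m$ and $w_2$ starts with a binder on a name $a$. Take $d\notin C$ not occurring in $w$. Then $w\equiv_\alpha w_1\,((a\,d)\cdot w_2)$. So $\mathcal D(A)$ contains a word $\bar xz$ in which $z$ is a split of $uv$ containing $d$, contrary to (2).

Each of the first $m+|u|$ positions is now an antecedent, since its name recurs in $v$. These positions are therefore unmarked, and $w$ begins with $\beta u$. By Lemma 3.2 and determinism, $B$ has a unique run on $\beta u$. Its last state $q_u$ satisfies $R(u)\subseteq\mathcal D(q_u)$.

Conversely, $\bar xu\,\mathcal D(q_u)\subseteq\mathcal D(B)=\mathcal D(A)$. Hence $L_u=\mathcal D(q_u)\cap V$ is contained in $(X\cup C)^*$, and $R(u)$ consists exactly of the words in $L_u$ that contain all of $X$.

Every name occurring in $L_u$ belongs to $\operatorname{supp}(q_u)$. Otherwise, swapping it with a fresh name would leave $L_u$ invariant, although $L_u\subseteq(X\cup C)^*$. This proves the first claim.

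If $q_{u'}=\pi\cdot q_u$, then $L_{u'}=\pi\cdot L_u$. This set is determined by the restriction of $\pi$ to the names occurring in $L_u$, which is an injection into $X\cup C$. So one orbit accounts for at most $(m+c)!$ sets $R(u')$. ∎

In the following automata, a state consists of a *location* and a tuple of distinct names whose length depends on the location. Each location thus gives one orbit. An allocating transition is available for every name that makes the entries of the target tuple distinct. This ensures left $\alpha$-invariance.

**Proposition 5.2.** *For all $0\le c\le k$, some RNNA of degree $k$ with $c$ initial names has no determinization of degree less than $k+\max(c-1,0)$.*

*Proof.* For $c=0$, the automaton allocates $m=k$ names and then reads them in order. For $c\ge1$, it allocates $m=k-1$ names, retaining just one non-deterministically chosen initial name from the first step on. It then reads the allocated names, followed by the retained one.

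Apply Lemma 5.1 with $U=\{\epsilon\}$ and $V=W=\mathbb A^*$. The set $R(\epsilon)$ is $\{\bar x\}$ in the first case and $\{\bar xa\mid a\in C\}$ in the second. ∎

The next automaton has a large memory and a control part of constant size. Commands in the input write tuples into the memory, and a final query asks for one of them.

**Construction 5.3.** Let $0\le c\le k$, $m=k-\lfloor c/2\rfloor\ge2$ and $s\ge1$. The initial state of the RNNA $A_{k,c,s}$ stores a tuple $(a_1,\dots,a_c)$. The automaton first moves to a location $\mathsf{in}$, which stores $k$ names, as follows.

- If $c<k$, it makes $k-c$ allocations, each placing the new name in front of the tuple.
- If $c=k$, it makes two allocations. The first chooses $p\in\{2,\dots,k\}$, swaps entries $1$ and $p-1$, and overwrites entry $p$. The second overwrites entry $1$.

At $\mathsf{in}$ there are allocating loops that overwrite any entry except the first.

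All remaining transitions are free and are listed below. In a label, $\mathtt1$ means reading the first entry, and $\mathtt0$ means reading any other entry. A label of length $\ell$ stands for a path through $\ell-1$ auxiliary locations, with the effect applied at its end. Rotation moves the first affected entry to the end.

| from | label | to | effect |
|---|---|---|---|
| $\mathsf{in}$ | $\mathtt1^7\mathtt0$ | $\mathsf{src}$ | none |
| $\mathsf{src}$ | any entry | $\mathsf{src}$ | none |
| $\mathsf{src}$ | $\mathtt1^5\mathtt0$ | $\mathsf{wr}$ | none |
| $\mathsf{wr}$ | $\mathtt1\mathtt0$ | $\mathsf{wr}$ | swap entries $2,3$ (none if $k=2$) |
| $\mathsf{wr}$ | $\mathtt1^2\mathtt0$ | $\mathsf{wr}$ | rotate entries $2,\dots,k$ |
| $\mathsf{wr}$ | $\mathtt1^3\mathtt0$, then entry $2$ | $\mathsf{wr}$ | none |
| $\mathsf{wr}$ | $\mathtt1^4\mathtt0$ | $\mathsf{mem}_0$ | none |
| $\mathsf{mem}_j$, $0\le j<s$ | any entry | $\mathsf{mem}_{(j+1)\bmod s}$ | rotate all entries if $j=s-1$ |
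| $\mathsf{mem}_0$ | $\mathtt1^6\mathtt0$ | $\mathsf{out}$ | none |
| $\mathsf{out}$ | $\mathtt1$ | $\mathsf{out}$ | rotate all entries |

The final location is $\mathsf{out}$. There are $29$ auxiliary locations on these paths, so $A_{k,c,s}$ has at most $s+k-c+35$ orbits.

Call a tuple a *source* if it is reached at $\mathsf{in}$ on the word $\beta$ and contains all of $X$. Sources have three properties.

- They all have the same first entry, a name in $X$.
- A source is determined by the positions of the names in $X$. Indeed, overwriting moves no entries, and for $c=k$ the position of $x_1$ reveals the choice of $p$.
- Each source contains $\lfloor c/2\rfloor$ initial names. For $c<k$, every set of that many initial names occurs. For $c=k$, a set occurs iff it omits two consecutive names $a_{p-1},a_p$.

There are $\binom{k-m+1}{m}$ subsets of $\{1,\dots,k\}$ of size $m$ without consecutive elements. So the sources have $\mu M_c$ different sets of entries, where
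$$\mu=1\ \text{ if }c<k,\qquad \mu=1-\binom{\lfloor k/2\rfloor+1}{\lceil k/2\rceil}\Big/M_k\ \text{ if }c=k.\tag{3}$$
In the second case $k\ge3$, so $\mu\ge1/2$, and $\mu\to1$ as $k\to\infty$.

**Lemma 5.4.** *Every determinization of $A=A_{k,c,s}$ has at least $(2^{\,s\,k!\,\mu M_c}-1)/(m+c)!$ orbits.*

*Proof.* Let $W$ consist of the data words in which seven equal consecutive letters occur at most as a prefix. This set is equivariant and closed under splits.

Suppose that $z\in W$ and $\bar xz=\mathsf{db}(w)$ with $[w]_\alpha\in L_\alpha(A)$. By Lemma 3.1, $w$ consists of allocating letters followed by free letters, the first seven of which are equal. The first $m$ letters have binders by Lemma 2.1, so these seven letters form the prefix of $z$. Thus $w=\beta z$. This proves (2), and with Lemma 3.2 it gives
$$\bar xz\in\mathcal D(A)\iff\beta z\in L_0(A)\qquad(z\in W).\tag{4}$$

In words, we write $\mathtt1$ for the common first entry of the sources and $\mathtt0$ for a fixed other name in $X$. A *padding* is a product of blocks $\mathtt{10}$ and $\mathtt{110}$ that begins with $\mathtt{10}$. Paddings of every length at least $4$ exist.

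*The memory.* Let $\Omega$ be the set of states $(\mathsf{mem}_j,\bar y)$ in which $\bar y$ is a rearrangement of a source. Then $|\Omega|=s\,k!\,\mu M_c$. Along the memory transitions, every letter of $X$ acts on $\Omega$ as the same permutation $\sigma$, and $\sigma^{sk}$ is the identity. Each round through the memory rotates the tuple. Hence for each $\omega\in\Omega$ we can choose $\tau_\omega$ such that
$$\sigma^{\tau_\omega}(\omega)=(\mathsf{mem}_0,\bar y_\omega),\qquad\text{where $\bar y_\omega$ has first entry }\mathtt1 .$$

*Writing.* For $\omega\in\Omega$, choose a source $\bar z$ with the same entries as $\bar y_\omega$. The *segment* of $\omega$ is the following word over $X$.

1. It starts with $\mathtt1^5\mathtt0$.
2. It continues with $k-1$ rotation commands. Before each of them, if the second entry of the correspondingly rotated $\bar z$ is a name $x\in X$, it includes the test $\mathtt1^3\mathtt0x$.
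3. It continues with swaps and rotations that transform $\bar z$ into $\bar y_\omega$. These exist because the two operations generate all permutations of entries $2,\dots,k$.
4. It ends with $\mathtt1^4\mathtt0$.

Consider a run that holds a source and leaves $\mathsf{src}$ at the start of this segment. The commands form a prefix code, so the run must follow them. It passes the tests iff its source has the names of $X$ in the same positions as $\bar z$, that is, iff its source is $\bar z$. In that case it ends the segment in $(\mathsf{mem}_0,\bar y_\omega)$.

For $S\subseteq\Omega$, let $u_S$ consist of $\mathtt1^7\mathtt0$ followed by the segments of all $\omega\in S$. Insert paddings so that the segment of $\omega$ ends at a position congruent to $\tau_\omega$ modulo $sk$. End with a padding that makes $|u_S|$ divisible by $sk$. A run that passes through the segment of $\omega$ and stays in the memory is then in state $\omega$ at the end of $u_S$.

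*Reading.* Let $v_\omega$ consist of a padding of length congruent to $\tau_\omega$ modulo $sk$, followed by $\mathtt1^6\mathtt0$ and the entries of $\bar y_\omega$ in order. We claim that
$$\beta u_Sv_\omega\in L_0(A)\iff\omega\in S.\tag{5}$$
If $\omega\in S$, the run through its segment extends to an accepting run.

Conversely, consider an accepting run. After $\beta$ it is at $\mathsf{in}$, and it holds a source because all of $X$ is read later. It then moves to $\mathsf{src}$ on the block $\mathtt1^7\mathtt0$. The only later occurrence of six equal consecutive letters is in $v_\omega$, so the path to $\mathsf{out}$ is taken there. Between these two blocks, five equal consecutive letters occur only at the starts of segments. The run thus passes through the segment of some $\omega'\in S$ and is in $\omega'$ after $u_S$.

To read the last $k$ letters, the run must leave the memory from $(\mathsf{mem}_0,\bar y_\omega)$. Hence $\sigma^{\tau_\omega}(\omega')=\sigma^{\tau_\omega}(\omega)$, and $\omega=\omega'\in S$. This proves (5).

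*Counting.* Let $U=\{u_S\mid\emptyset\ne S\subseteq\Omega\}$. Let $V$ consist of the data words that begin with two distinct letters and have no seven equal consecutive letters. Then $UV\subseteq W$, and each $v_\omega$ lies in $V$ and contains all of $X$. By (4) and (5), the sets $R(u_S)$ are non-empty and pairwise distinct. Apply Lemma 5.1. ∎

Let $f(n,k,c)$ be the least $N$ such that every NDA with at most $n$ orbits, degree at most $k$ and $c$ initial names has a determinization with at most $N$ orbits.

**Theorem 5.5** (Cost of determinization). *Let $0\le c\le k$, where $k\ge2$ and $(k,c)\neq(2,2)$, and let $r=n-k+c\ge1$. With $\lambda_c$ as in Lemma 4.6 and $\mu$ as in (3),*
$$\mu\,(r-37)\,k!\,M_c\ \le\ \log_2 f(n,k,c)\ \le\ \lambda_c\,(r+3)\,k!\,M_c .$$
*The lower bound holds already for RNNA, and it allows determinizations of any degree.*

*Proof.* For the upper bound, discard the orbits that contain no reachable state. Supports grow by at most one name per transition. So the remaining degrees, sorted increasingly, satisfy $d_j\le\min(c+j-1,k)$. Hence
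$$\sum_j d_j!\le\sum_{d=c}^{k-1}d!+r\,k!\le(r+1)\,k! .$$
Apply Theorem 4.7 and use $\log_2(2k+2)\le2\,k!$.

The lower bound is trivial for $r\le37$. Otherwise, apply Lemma 5.4 with $s=r-35$. Since $m+c\le\lceil3k/2\rceil$ and $k\ge2$, we have $2\,(m+c)!\le2^{2\,k!}$. As $\mu M_c\ge1$, it follows that $\log_2f(n,k,c)\ge(s-2)\,k!\,\mu M_c$. ∎

**Corollary 5.6.**

1. *For closed NDA with $n>k\ge2$, the optimal number of orbits is $2^{(n-k+O(1))\,k!}$, with an absolute implied constant. For each fixed $k\ge2$, it is $\Theta(2^{n\,k!})$.*
2. *For arbitrary NDA, it is $2^{(1+o(1))\,n\,k!\binom{k}{\lfloor k/2\rfloor}}$ as $n,k\to\infty$, with no relation required between $n$ and $k$.*

*Proof.* The first claim is the case $c=0$. For the second, take $c=k$ in the lower bound. The upper bound follows from Theorem 4.7, since $\sum_jd_j!\le n\,k!$ and $\max_{c\le k}\lambda_cM_c=(1+o(1))M_k$. ∎

## 6 The Complexity of Inclusion

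Inclusion of NDA under local freshness is decidable in exponential space [13, Section 5]. The same holds for *bar NFA*, that is, finite automata over the letters $a$ and $⟦a$, under both $L_\alpha$ and $\mathcal D$ [14, Section 7]. We show that these bounds are optimal. Our instances have polynomial size both as finite automata over $\hat{\mathbb A}$ and as lists of orbits of states and transitions.

We reduce from *exponential corridor tiling*, which is ExpSpace-hard [15]; see also [6, Section 3]. An instance consists of a finite set $\Theta$ of tiles, horizontal and vertical compatibility relations, a first and a last tile, and a number $N\ge1$ in unary. It asks for a compatible tiling of a rectangle of width $2^N$ and any positive height that, read row by row, has the given first and last tiles.

**Construction 6.1.** Regard $\Sigma=\Theta\cup\{a_j^0,a_j^1\mid1\le j\le N\}$ as a set of distinct names. A *cell* is a word $a_1^{b_1}\cdots a_N^{b_N}\theta$ with $\theta\in\Theta$. Its *address* is $\sum_jb_j2^{j-1}$.

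A *candidate* is a sequence of cells whose addresses start at $0$, count upwards modulo $2^N$, and end at $2^N-1$, and whose tiles satisfy all constraints except possibly the vertical ones. Let $E_1\subseteq\Sigma^*$ be the set of non-candidates. A word lies in $E_1$ iff it has one of the following errors:

- it is too short, or does not begin or end with the required cell;
- two adjacent letters violate the format of a sequence of cells;
- some bit $j$ is wrongly updated between adjacent cells (it must flip iff bits $1,\dots,j-1$ are all $1$);
- a cell with some bit $0$ is followed by a horizontally incompatible cell.

Each error is described by polynomially many products of subsets of $\Sigma$, of length at most $2N+2$. So $E_1$ has a regular expression of polynomial size.

Let $o=a_1^0\cdots a_N^0$, and let $Z$ be the set of cells with non-zero address, which is a union of $N$ such products. Put
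$$E_2=\bigcup_{\theta,\theta'\text{ vertically incompatible}}\Sigma^*\,o\,\theta\,Z^*\,o\,\theta'\,\Sigma^* .$$
This language detects vertical errors in column $0$.

Let $\beta_\Theta$ allocate the tiles in a fixed order, and define
$$\beta=\Bigl(\prod_{j=1}^N⟦a_j^0\,⟦a_j^1\Bigr)\beta_\Theta,\qquad H=\Bigl(\prod_{j=1}^N\bigl(⟦a_j^0\,⟦a_j^1+⟦a_j^1\,⟦a_j^0\bigr)\Bigr)\beta_\Theta .$$
The output is the pair of regular expressions $e_1=\beta\,\Sigma^*$ and $e_2=\beta E_1+HE_2$.

We define $L_\alpha$ and $\mathcal D$ for an expression from its set of words, as for automata.

**Lemma 6.2.** *If there is no tiling, then $L_\alpha(e_1)=L_\alpha(e_2)$. If there is a tiling, then $\mathcal D(e_1)\not\subseteq\mathcal D(e_2)$.*

*Proof.* Let $\Gamma$ be the group generated by the transpositions $(a_j^0\ a_j^1)$. The words of $H$ are the $\pi\cdot\beta$ with $\pi\in\Gamma$, and $(\pi\cdot\beta)\,z\equiv_\alpha\beta\,(\pi\cdot z)$ for $z\in\Sigma^*$. Hence
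$$L_\alpha(e_2)=\{[\beta z]_\alpha\mid z\in E\},\qquad E=E_1\cup\bigcup_{\pi\in\Gamma}\pi\cdot E_2 .$$
The group acts transitively on addresses, so a candidate lies in $E$ iff it has a vertical error in some column. Thus $\Sigma^*\setminus E$ is the set of encodings of tilings. This proves the first claim.

Suppose that $\mathsf{db}(\beta)z\in\mathcal D(e_2)$ with $z\in\Sigma^*$. Letter types are invariant under $\alpha$-equivalence, so $\beta z\equiv_\alpha\beta z'$ for some $z'\in E$. This forces $z=z'$, which proves the second claim. ∎

**Theorem 6.3.** *Inclusion and equivalence of NDA under local freshness semantics are ExpSpace-complete. Both problems remain ExpSpace-hard for closed RNNA and for closed DDA.*

*Proof.* Only hardness remains to be shown. Translate $e_1$ and $e_2$ into finite automata without $\epsilon$-transitions, in which each state $p$ determines the set $\Sigma_p$ of names allocated before reaching it.

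Such an automaton gives a closed RNNA. Its states are the pairs $(p,\rho)$ with $\rho\colon\Sigma_p\to\mathbb A$ injective. A letter $⟦a$ extends $\rho$ by any name outside its image, and a letter $a$ reads $\rho(a)$. The accepted patterns are unchanged. Since ExpSpace is closed under complement, Lemma 6.2 proves hardness for RNNA.

For DDA, let $2^h$ bound the number of transitions in each finite automaton, and take $d\notin\Sigma$. Before each transition, insert $h$ letters, each either $⟦d$ or $⟦d⟧$. Arrange these letters as a binary tree below each state, so that the choice of markers selects the next transition. In the nominal automaton, an inserted letter reads any name outside the image of $\rho$ and does not store it. This yields closed DDA $B_1,B_2$ of polynomial size.

Let $\mathsf{pad}(w)$ arise from $w$ by inserting $(⟦d)^h$ before each letter. Up to markers, $B_1$ and $B_2$ accept the patterns of the words $\mathsf{pad}(\beta z)$ with $z\in\Sigma^*$ and $z\in E$, respectively. Markers do not affect local freshness semantics, so $E=\Sigma^*$ implies $\mathcal D(B_1)=\mathcal D(B_2)$.

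If $z\in\Sigma^*\setminus E$, then $\mathsf{db}(\mathsf{pad}(\beta z))$ lies in $\mathcal D(B_1)\setminus\mathcal D(B_2)$. Indeed, the positions of the binders are fixed, and the pattern of $\mathsf{pad}(\beta z)$ determines $z$. ∎

**Corollary 6.4.** *Inclusion and equivalence of bar NFA are ExpSpace-complete under both $L_\alpha$ and $\mathcal D$. The equational theory of nominal Kleene algebra is ExpSpace-complete.*

*Proof.* The first claim follows from Lemma 6.2 and the upper bounds quoted above.

Equality of nominal Kleene algebra expressions coincides with equality of their languages of $\nu$-strings [10], and it is decidable in exponential space [9]. Modulo the axioms, $\nu$-strings correspond bijectively to $\alpha$-classes of marker-free words, where $⟦a$ is read as $\nu a.\,a$ with scope extending to the end of the word [14, Section 4].

Erase the binders in $e_1$ and $e_2$, and prefix each expression with $\nu a$ for all $a\in\Sigma$. Every word of either expression starts with an enumeration of $\Sigma$. So the resulting expressions denote $L_\alpha(e_1)$ and $L_\alpha(e_2)$ under this correspondence, and Lemma 6.2 applies. ∎

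## 7 Conclusions

Every NDA can be determinized under local freshness semantics, and a single construction achieves the optimal worst-case degree together with an asymptotically optimal exponent for the number of orbits. Initially stored names are expensive: they can nearly double the degree, and they multiply the exponent by a central binomial coefficient. Determinism does not make inclusion under local freshness easier, since annotations can encode non-deterministic choices.

Two questions about the number of orbits remain open. For fixed $c\ge1$ and $r\to\infty$, our bounds on the exponent differ by the factor $\lambda_c/\mu<4$, and we do not know the exact constant. Our lower bound also does not cover $k\le1$ or $k=c=2$.

## A Deferred Proofs

### Proof of Lemma 3.1

A non-trivial instance of the first defining rule applies a transposition that fixes $\mathsf{LO}$ of the word pointwise, so it preserves the pattern. The second rule changes the name at a position that has a binder and is not an antecedent in either word. Finally, the pattern of $\gamma w$ is determined by $\gamma$ and the pattern of $w$. So equivalent words have the same pattern.

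Conversely, let $w$ and $w'$ have the same pattern. For the positions $j$ with binders, choose distinct names $d_j$ occurring in neither word. Process these positions from right to left. At position $j$, give the name $d_j$ to that position and to all positions whose chain of antecedents leads to it.

Suppose that the letter at $j$ is $⟦a$. All later binders already carry new names, so the later occurrences of $a$ are exactly the positions being renamed. The step is thus an instance of the first rule. If the letter is $⟦a⟧$, the step is an instance of the second rule. The resulting word depends only on the pattern and the $d_j$, so $w\equiv_\alpha w'$. ∎

### Proof of Lemma 3.3

Since $L_D(B)\subseteq\mathcal D(B)$, we need only show that $[w]_\alpha\in L_\alpha(B)$ implies $\mathsf{db}(w)\in\mathcal D(A)$.

By the preceding proof, there is $w_0\equiv_\alpha w$ in which each binder carries a name that does not occur earlier and is fresh for both initial states. Lemma 3.2 gives $w_0\in L_0(B)$. Hence $\mathsf{db}(w_0)=\mathsf{db}(w_1)$ for some $w_1$ with $[w_1]_\alpha\in L_\alpha(A)$. Every position with a binder in $w_0$ has one in $w_1$. Otherwise its name would lie in $\mathsf{LO}(w_1)$, contrary to Lemma 2.1.

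Let $w_2$ have the names of $w$ and the letter types of $w_1$. A position without binder in $w_1$ has no binder in any of the four words. Its antecedent is the same in $w_1$ and $w_0$ (same names), in $w_0$ and $w$ (same pattern), and in $w$ and $w_2$ (same names). Thus $w_2\equiv_\alpha w_1$, and $\mathsf{db}(w)=\mathsf{db}(w_2)\in\mathcal D(A)$. ∎

### Proof of Lemma 4.6

For $c=0$ there are two down-sets, so $\lambda_0=1$ works. In general, write $\Pi=\Pi_{c,p}$ and $w=p!\,M_c$. The *rank* $|x|$ of a partial injection $x$ is the size of its domain. For $j\le\min(c,p)$, the number of elements of rank $j$ is
$$W_j=\binom cj\frac{p!}{(p-j)!}\le\frac{w}{(p-j)!}.$$
Hence $W_j\le w$ and $|\Pi|\le ew$.

Order the two underlying sets uniformly at random, and match their initial segments. This gives a random maximal chain. It contains $x$ with probability $1/W_{|x|}\ge1/w$, so antichains have at most $w$ elements. By Dilworth's theorem [4], $\Pi$ is a disjoint union of $w$ possibly empty chains. A down-set meets each of them in an initial segment. By the inequality of arithmetic and geometric means, there are at most
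$$(1+|\Pi|/w)^w\le(1+e)^w$$
down-sets. So we may take $\lambda_c\le\log_2(1+e)<2$.

Now let $c>16$; all estimates below are uniform in $p$. At most $e\,p!\binom c{\lfloor c/4\rfloor}=o(w)$ elements have rank less than $c/4$. Let $U$ initially consist of the other elements.

Given a down-set $I$, repeat the following as long as possible. Take the first $x\in U$, in a fixed enumeration of $\Pi$, that has more than $\sqrt c$ elements of $U$ strictly below it. If $x\in I$, record $x$ and delete from $U$ all elements $y\le x$. Otherwise delete only $x$.

At most $|\Pi|/\sqrt c$ elements are recorded. The number of possible recorded sets is therefore at most $2^{\eta(1/\sqrt c)\,ew}=2^{o(w)}$, where $\eta$ is the binary entropy function. The recorded set determines the whole procedure. In particular, it determines the final set $U$ and which of the deleted elements belong to $I$.

To bound the final $U$, let $\xi$ count its elements on the random chain, so that $\mathbb E\xi\ge|U|/w$. Let $y<x$ both lie in $U$. Given that the chain contains $x$, it contains $y$ with probability
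$$\binom{|x|}{|y|}^{-1}\le\frac1{|x|}\le\frac4c .$$
All but at most one of the elements counted by $\xi$ have another such element below them. Each $x\in U$ has at most $\sqrt c$ elements of $U$ below it, so
$$\mathbb E\xi-1\le\frac4{\sqrt c}\,\mathbb E\xi .$$
It follows that $|U|\le w/(1-4/\sqrt c)$.

The down-set $I$ is determined by the recorded set, its intersection with the final $U$, and its elements of rank less than $c/4$. So there are at most $2^{(1+o(1))w}$ down-sets, and we may take $\lambda_c\to1$. ∎
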